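\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\mathrm{dist}}

\title{A Short Proof of the Tight Bound for\\ Edge Fault-Tolerant $(k,k-1)$-Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Popova and Tzalik proved that every $n$-vertex multigraph has an $f$ edge fault-tolerant $(k,k-1)$-spanner with $O(fn^{1+1/k})$ edges, and that one with $O(kfn^{1+1/k})$ edges can be found in polynomial time. We give a short, self-contained proof of both statements. It also removes the factor $k$ from the second: a deterministic polynomial-time algorithm outputs at most $(f+1)(2n^{1+1/k}+2n)$ edges.

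The proof rests on two observations. First, greedy clustering with \emph{decreasing} distance thresholds produces clusters of all radii for the price of one. A single count of vertex pairs then gives a $(k,k-1)$-spanner with $O(n^{1+1/k})$ edges. Second, the union of $f+1$ such spanners, peeled off the graph one after another, is already fault tolerant.
\end{abstract}

\section{Introduction}

A spanner \cite{PS89} is a sparse subgraph in which distances are not much larger than in the original graph. We consider undirected, unweighted multigraphs on $n$ vertices, and the following measure of distortion.

\begin{definition}[$(\alpha,\beta)$-spanner]
A spanning subgraph $H$ of $G$ is an \emph{$(\alpha,\beta)$-spanner} if every two vertices $u,v$ satisfy $\dist_H(u,v)\le \alpha\cdot\dist_G(u,v)+\beta$.
\end{definition}

The greedy algorithm of Alth\"ofer et al.\ \cite{ADDJS93} finds a $(2k-1,0)$-spanner with $O(n^{1+1/k})$ edges. Baswana, Kavitha, Mehlhorn and Pettie \cite{BKMP10} obtained the stronger stretch $(k,k-1)$ with $O(kn^{1+1/k})$ edges. Hybrid spanners, introduced by Parter \cite{Par14}, also have this stretch, and Chechik and Lifshitz \cite{CL26} construct them with $O(n^{1+1/k}+kn)$ edges. Our subject is the version of the problem in which edges may fail.

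\begin{definition}[EFT spanner]
A subgraph $H$ of $G$ is an \emph{$f$ edge fault-tolerant ($f$-EFT) $(\alpha,\beta)$-spanner} if $H-F$ is an $(\alpha,\beta)$-spanner of $G-F$ whenever $F\subseteq E(G)$ and $|F|\le f$.
\end{definition}

For stretch $(2k-1,0)$, Chechik, Langberg, Peleg and Roditty \cite{CLPR10} showed that $O(fn^{1+1/k})$ edges suffice. Once an additive term was allowed, the known methods \cite{BCPS15,DK11} paid much more than a factor $f$. The first main result of Popova and Tzalik \cite[Theorem~1.3]{PT26} closed this gap for stretch $(k,k-1)$; see Table~\ref{tab:bounds}. Their bound $O(fn^{1+1/k})$ is tight under the Erd\H{o}s girth conjecture, as one sees by taking $f$ copies of each edge of a dense graph of girth greater than $2k$. Later work of Parter, Popova and Tzalik \cite{PPT26} treats vertex faults, with $O(k^3fn^{1+1/k})$ edges.

We give a simpler proof of the theorem of Popova and Tzalik, in the following stronger form.

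\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given an $n$-vertex multigraph $G$ and integers $k,f\ge1$, outputs an $f$-EFT $(k,k-1)$-spanner of $G$ with at most
\[
(f+1)\bigl(2n^{1+1/k}+2n\bigr)\;\le\;8fn^{1+1/k}
\]
edges.
\end{theorem}

This contains both the existence and the construction parts of their theorem. The proof uses no outside result.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
\textbf{Size bound} & \textbf{Algorithm} & \textbf{Ref.}\\
\midrule
$O(fn^{1+1/k})$ & greedy, searching over fault sets & \cite{PT26}\\
$O(kfn^{1+1/k})$ & polynomial time & \cite{PT26}\\
$O(fn^{1+1/k})$ & polynomial time & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{$f$-EFT $(k,k-1)$-spanners of multigraphs.}\label{tab:bounds}
\end{table}

\subsection{Technical Overview}

The proof in \cite{PT26} analyzes the greedy $2\to2k$ algorithm, which adds a two-edge path $(x,m,y)$ whenever $x$ and $y$ are at distance more than $2k$. Clustering at the single radius $\lceil k/2\rceil$ supplies a large ball around one end of the path. The other end needs a second notion, lateral clustering, which leads to a case analysis and two separate counts of vertex pairs. Faults are then handled by a fault-tolerant greedy algorithm, whose analysis uses blocking sets and random sampling \cite{BP19} as well as the size bound for the multiplicative fault-tolerant greedy spanner. Polynomial time requires a further algorithm, following \cite{DR20}. We replace all of this by three short steps.

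\paragraph{Clusters of all radii.}
We build a subgraph in which, for every $j\le k$, each edge of $G$ has stretch less than $2j$ or has at least $n^{j/k}$ vertices within distance $j$ of each endpoint. This is a ball-size form of the invariant of Baswana and Sen \cite{BS07}, whose size bound carries a factor $k$. The greedy clustering of \cite{PT26} obtains it for one distance threshold with $O(n^{1+1/k})$ edges. Our observation is that if the thresholds are processed from largest to smallest, the graph always has the girth that the current threshold needs. The minimum-degree argument of \cite[Lemma~2.5]{PT26} then pays for all thresholds at once.

\paragraph{One count of pairs.}
Next we run the greedy $2\to2k$ algorithm, starting from this subgraph. If $(x,m,y)$ is added, the stretches of its two edges sum to more than $2k$. So \emph{both} $x$ and $y$ have large balls, at radii that sum to $k-1$, and no cases arise. Matching clusters of complementary radii goes back to \cite{BKMP10}, as does path buying, and the count we use is that of \cite[Lemma~3.11]{PT26}. Greedy completion of an initial subgraph appears in \cite{Knu14}, and on top of a Baswana--Sen spanner in \cite{Tza26}.

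\paragraph{Handling faults.}
Finally we compute a spanner, delete its edges, and repeat, $f+1$ times in all. This is the construction of \cite{CLPR10} for multiplicative stretch. With an additive term there is an apparent obstacle: the deleted edges cut a shortest path into pieces, and every piece incurs its own additive error $k-1$. But each cutting edge belongs to the output, so it costs $1$ instead of $k$, which saves exactly $k-1$. The same saving is used for two-edge paths in \cite[Observation~4.3]{PT26}. We have not found it combined with peeling in earlier work.

\subsection{Organization of the Paper}

Sections~\ref{sec:cluster}, \ref{sec:greedy} and~\ref{sec:ft} carry out these three steps. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:ft}.

\subsection{Notations}

Let $G=(V,E)$, $n=|V|$ and
\[
D=\lceil n^{1/k}\rceil .
\]
Loops do not affect distances, so we assume there are none. Parallel edges are distinct edges, and two of them form a cycle of length $2$. We write $B_H(v,r)=\{u\in V:\dist_H(u,v)\le r\}$. A \emph{$2$-path} $(x,m,y)$ consists of edges $\{x,m\}$ and $\{m,y\}$ with $x\ne y$.

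\section{Clustering with Decreasing Thresholds}\label{sec:cluster}

\begin{algorithm}[h]
\DontPrintSemicolon
\caption{\textsc{Clustering}$(G,k)$}\label{alg:cluster}
$C\gets(V,\emptyset)$\;
\For{$j=k,k-1,\ldots,1$}{
  \ForEach{edge $e=\{u,v\}$ of $G$}{
    \If{$\dist_C(u,v)\ge 2j$ and $\min\{|B_C(u,j)|,|B_C(v,j)|\}<D^j$}{
      add $e$ to $C$\;
    }
  }
}
\Return{$C$}\;
\end{algorithm}

We call the iteration of the outer loop with value $j$ \emph{round $j$}.

\begin{lemma}\label{lem:cluster}
The output $C$ of Algorithm~\ref{alg:cluster} satisfies the following.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item If $\{u,v\}\in E$, $j\in\{0,\ldots,k\}$ and $\dist_C(u,v)\ge2j$, then $|B_C(u,j)|,|B_C(v,j)|\ge D^j$.
\item If $\{u,v\}\in E$, then $\dist_C(u,v)\le 2k-1$.
\item $C$ has at most $(D+1)n$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The case $j=0$ is trivial, so let $j\ge1$. Distances only shrink, so $u$ and $v$ were at distance at least $2j$ when round $j$ examined the edge. The edge was not added, since $\dist_C(u,v)>1$ at the end. Hence both balls already had at least $D^j$ vertices, and balls only grow.

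(b) Otherwise (a) gives $|B_C(u,k)|\ge D^k\ge n$. Then $v\in B_C(u,k)$, which contradicts $\dist_C(u,v)\ge2k$.

(c) Throughout round $j$, the current graph has girth greater than $2j$. Indeed, each of its edges was added in some round $j'\ge j$, and so closed only cycles of length at least $2j'+1$.

Suppose that the output has more than $(D+1)n$ edges. Repeatedly deleting vertices of degree at most $D+1$ leaves a nonempty subgraph $K$ of minimum degree at least $D+2$. Let $e=\{u,v\}$ be the edge of $K$ that was added last, say in round $j$. All of $K-e$ was present just before $e$ was added. Thus $K-e$ has girth greater than $2j$, and its minimum degree is at least $D+1$.

From each of its vertices, $K-e$ has at least $D^j$ non-backtracking walks of length $j$. These end at distinct vertices, since the union of two with the same ends would contain a cycle of length at most $2j$. So the balls of radius $j$ around $u$ and $v$ both had at least $D^j$ vertices, and the algorithm would not have added $e$. This is a contradiction.
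\end{proof}

\section{The Greedy $2\to2k$ Algorithm after Clustering}\label{sec:greedy}

\begin{algorithm}[h]
\DontPrintSemicolon
\caption{\textsc{Spanner}$(G,k)$}\label{alg:spanner}
$C\gets\textsc{Clustering}(G,k)$ and $H\gets C$\;
\ForEach{$2$-path $(x,m,y)$ of $G$}{
  \If{$\dist_H(x,y)>2k$}{
    add both edges of the path to $H$\;
  }
}
\Return{$H$}\;
\end{algorithm}

\begin{theorem}\label{thm:spanner}
Algorithm~\ref{alg:spanner} outputs a $(k,k-1)$-spanner of $G$ with at most $2n^{1+1/k}+2n$ edges.
\end{theorem}

\begin{proof}
\emph{Stretch.} In the output, the ends of every $2$-path of $G$ are at distance at most $2k$. By Lemma~\ref{lem:cluster}(b), the ends of every edge are at distance at most $2k-1$. Cut a shortest path of length $d$ in $G$ into $2$-paths and at most one single edge. Its ends are then at distance at most $kd$ if $d$ is even, and at most $k(d-1)+2k-1=kd+k-1$ if $d$ is odd.

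\smallskip
\emph{Size.} Consider a step that adds $(x,m,y)$, and let $H$ be the graph just before it. Put $s=\dist_C(x,m)$ and $t=\dist_C(m,y)$. Then $s\le2k-1$, and $s+t\ge\dist_H(x,y)>2k$ because $C\subseteq H$. Set
\[
a=\lfloor s/2\rfloor,\qquad b=k-1-a .
\]
Both lie in $\{0,\ldots,k-1\}$. Moreover $2a\le s$ and $2b\le 2k-1-s<t$. Applying Lemma~\ref{lem:cluster}(a) to the two edges of the path gives
\[
|B_C(x,a)|\cdot|B_C(y,b)|\;\ge\;D^{a}D^{b}\;=\;D^{k-1}.
\]
Take any $u\in B_C(x,a)$ and $v\in B_C(y,b)$. Before the step,
\[
\dist_H(u,v)\;\ge\;\dist_H(x,y)-a-b\;>\;k+1 ,
\]
so in particular the two balls are disjoint. After the step, $u$ and $v$ are at distance at most $a+2+b=k+1$.

Each added path therefore brings at least $D^{k-1}$ new unordered pairs within distance $k+1$. Distances never increase, so at most $\binom n2/D^{k-1}\le\frac12n^{1+1/k}$ paths are added. With Lemma~\ref{lem:cluster}(c), the output has at most $(D+1)n+n^{1+1/k}\le2n^{1+1/k}+2n$ edges.
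\end{proof}

\section{Fault-Tolerant Spanners}\label{sec:ft}

\begin{lemma}[Peeling]\label{lem:peel}
Let $\beta\ge0$ and $\alpha\ge\beta+1$. Put $G_0=G$. For $i=0,\ldots,f$, let $H_i$ be any $(\alpha,\beta)$-spanner of $G_i$, and put $G_{i+1}=G_i-E(H_i)$. Then $H=H_0\cup\cdots\cup H_f$ is an $f$-EFT $(\alpha,\beta)$-spanner of $G$.
\end{lemma}

\begin{proof}
Fix $F\subseteq E$ with $|F|\le f$. The $f+1$ graphs $H_i$ are edge-disjoint, so one of them, say $H_i$, has no edge in $F$. Thus $H_i\subseteq H-F$.

Let $u,v$ be connected in $G-F$, and let $P$ be a shortest path between them in $G-F$. Say $P$ has $d$ edges, of which $q$ belong to $H$. These $q$ edges lie in $H-F$. Removing them cuts $P$ into $q+1$ subpaths, possibly of length $0$, of total length $d-q$. Each subpath lies in $G-E(H)\subseteq G_i$, so if its length is $\ell$, its ends are at distance at most $\alpha\ell+\beta$ in $H_i$. Hence
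\[
\dist_{H-F}(u,v)\;\le\;q+\alpha(d-q)+\beta(q+1)\;=\;\alpha d+\beta-q(\alpha-\beta-1)\;\le\;\alpha d+\beta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:peel} with $(\alpha,\beta)=(k,k-1)$ and $H_i=\textsc{Spanner}(G_i,k)$. By Theorem~\ref{thm:spanner}, the union is an $f$-EFT $(k,k-1)$-spanner with at most $(f+1)(2n^{1+1/k}+2n)$ edges.

For the running time we may assume $f<|E|$, since otherwise $G$ itself is small enough. We may also assume $k<n$, since otherwise each $H_i$ can be taken to be a spanning forest of $G_i$. Each of the $f+1$ calls then makes $O(k|E|+|E|^2)$ breadth-first searches.
\end{proof}

\begin{remark}
Lemma~\ref{lem:peel} accepts any spanner construction. In particular, the polynomial-time bound $O(kfn^{1+1/k})$ of \cite{PT26} already follows from this lemma and the $(k,k-1)$-spanner of \cite{BKMP10}. Sections~\ref{sec:cluster} and~\ref{sec:greedy} remove the factor $k$ and make the proof self-contained.
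\end{remark}

\section{Conclusions}

The tight bound for $f$-EFT $(k,k-1)$-spanners of multigraphs follows from one girth argument, one count of vertex pairs, and the pigeonhole principle. Two other results of \cite{PT26} are neither used nor reproved here: the bound for the greedy $2\to2k$ algorithm started from the empty graph (Theorem~3.1 there), and the spanner for weighted graphs (Theorem~1.4 there). We end with two questions.

\begin{enumerate}
\item Does Lemma~\ref{lem:cluster} have a weighted version with $O(n^{1+1/k})$ edges? Weights call for scanning the lightest edges first, which conflicts with scanning the largest thresholds first.
\item Is there an equally short argument for vertex faults? One failed vertex can damage every layer $H_i$, so Lemma~\ref{lem:peel} does not recover the bound of \cite{PPT26}.
\end{enumerate}

\begin{thebibliography}{BKMP10}

\bibitem[ADD$^+$93]{ADDJS93}
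I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph and J.~Soares.
On sparse spanners of weighted graphs.
\emph{Discrete Comput.\ Geom.}, 9:81--100, 1993.

\bibitem[BCPS15]{BCPS15}
G.~Braunschvig, S.~Chechik, D.~Peleg and A.~Sealfon.
Fault tolerant additive and $(\mu,\alpha)$-spanners.
\emph{Theoret.\ Comput.\ Sci.}, 580:94--100, 2015.

\bibitem[BKMP10]{BKMP10}
S.~Baswana, T.~Kavitha, K.~Mehlhorn and S.~Pettie.
Additive spanners and $(\alpha,\beta)$-spanners.
\emph{ACM Trans.\ Algorithms}, 7(1), 2010.

\bibitem[BP19]{BP19}
G.~Bodwin and S.~Patel.
A trivial yet optimal solution to vertex fault tolerant spanners.
In \emph{PODC}, 2019.

\bibitem[BS07]{BS07}
S.~Baswana and S.~Sen.
A simple and linear time randomized algorithm for computing sparse spanners in weighted graphs.
\emph{Random Structures Algorithms}, 30(4):532--563, 2007.

\bibitem[CL26]{CL26}
S.~Chechik and G.~Lifshitz.
$(\alpha,\beta)$ spanners and hybrid spanners with nearly tight bounds.
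In \emph{SODA}, 2026. arXiv:2609.39617.

\bibitem[CLPR10]{CLPR10}
S.~Chechik, M.~Langberg, D.~Peleg and L.~Roditty.
Fault tolerant spanners for general graphs.
\emph{SIAM J.\ Comput.}, 39(7):3403--3423, 2010.

\bibitem[DK11]{DK11}
M.~Dinitz and R.~Krauthgamer.
Fault-tolerant spanners: better and simpler.
In \emph{PODC}, 2011.

\bibitem[DR20]{DR20}
M.~Dinitz and C.~Robelle.
Efficient and simple algorithms for fault-tolerant spanners.
In \emph{PODC}, 2020.

\bibitem[Knu14]{Knu14}
M.~B.~T. Knudsen.
Additive spanners: a simple construction.
In \emph{SWAT}, 2014.

\bibitem[Par14]{Par14}
M.~Parter.
Bypassing Erd\H{o}s' girth conjecture: hybrid stretch and sourcewise spanners.
In \emph{ICALP}, 2014. arXiv:1404.6835.

\bibitem[PPT26]{PPT26}
M.~Parter, E.~Popova and E.~Tzalik.
New fault-tolerant $(\alpha,\beta)$-spanners.
arXiv:2610.33934, 2026.

\bibitem[PS89]{PS89}
D.~Peleg and A.~A. Sch\"affer.
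Graph spanners.
\emph{J.\ Graph Theory}, 13(1):99--116, 1989.

\bibitem[PT26]{PT26}
E.~Popova and E.~Tzalik.
New greedy spanners and applications.
In \emph{ITCS}, 2026. arXiv:2603.17085. Statement numbers refer to the arXiv version.

\bibitem[Tza26]{Tza26}
E.~Tzalik.
Greedy completion for weighted $(\alpha,\beta)$-spanners.
arXiv:2603.17047, 2026.

\end{thebibliography}

\end{document}
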